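\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{mathrsfs}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathbf{B}}
\def\Gr{\mathrm{Gr}}
\def\frakg{\mathfrak{g}}
\def\scrH{\mathscr{H}}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{od}}
\def\toric{\mathrm{toric}}
\def\bs{\backslash}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Ker{\mathop{\mathrm{Ker}}\nolimits}
\def\Ad{\mathop{\mathrm{Ad}}\nolimits}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Hom{\mathop{\mathrm{Hom}}\nolimits}

\begin{document}
\title[Even parts of Hodge filtrations]{Even parts of Hodge filtrations\\ and boundaries of Siegel spaces}
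\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G20, 14D07.}
\keywords{nilpotent orbit; Kato-Usui partial compactification; Weil intermediate Jacobian}
\begin{abstract}
We give a short proof of Hayama's theorem that the Kato-Usui partial compactifications of even-type or odd-type map to the Satake compactification of a Siegel space, and that these maps lift to toroidal partial compactifications.
The formula for the Weil intermediate Jacobian makes sense on the whole compact dual, and we observe that it sends the nilpotent orbits in question to nilpotent orbits.
We also deduce that the lifts are continuous for all Hodge numbers and for cones of any rank.
\end{abstract}
\maketitle

\section{Introduction}
A polarized Hodge structure of odd weight determines an abelian variety, its Weil intermediate Jacobian.
Hayama \cite{H1} extended this correspondence to certain degenerating Hodge structures by means of cycle spaces and $SL(2)$-orbits.
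The purpose of this paper is to obtain the same extension from the original formula, applied without change to the points of a nilpotent orbit.

\subsection{Period domains and Siegel spaces}
Let $D$ be a period domain of weight $-1$, let $\check{D}$ be its compact dual, and let $\scrH$ be the Siegel space of the underlying symplectic lattice.
For $F\in\check{D}$ we put
\begin{align}\label{Hev}
H^{\ev}(F)=\sum_{p:\text{ even}}F^p\cap\overline{F^{-p-1}},\qquad
H^{\od}(F)=\sum_{p:\text{ odd}}F^p\cap\overline{F^{-p-1}}.
\end{align}
On $D$ these are the even and odd parts of the Hodge decomposition, and they give maps $D\to\scrH$ and $D\to\bar{\scrH}$.

For a fan $\Sigma$, Kato and Usui \cite{KU} enlarge $D$ to $D_{\Sigma}=\bigsqcup_{\sigma\in\Sigma}\BB(\sigma)$, where $\BB(\sigma)$ is the set of nilpotent orbits $(\sigma,Z)$.
For the Siegel space this yields the toroidal partial compactifications of \cite{AMRT}.
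Their natural map $\zeta$ to the Satake compactification was described in terms of Hodge theory by Carlson, Cattani and Kaplan \cite{CCK}.

\subsection{The even maps and the odd maps}
The following are Theorems 1.1 and 1.2 of \cite{H1}, stated with formulas for the maps.
Here $\BB_S(\sigma)$ is the Satake boundary component attached to $\sigma$, and $\sigma^{\circ}$ is the relative interior of $\sigma$.

\begin{thm}\label{main1}
Suppose that $\Sigma$ is a fan of even-type (resp. odd-type) in the sense of Definition \ref{ev-od}, compatible with a subgroup $\Gamma\subset G_{\ZZ}$.
For $(\sigma,Z)\in D_{\Sigma}$, the limit
$$p^{\ev}(\sigma,Z)=\lim_{t\to\infty}H^{\ev}(e^{itN}F)\quad(\text{resp. }p^{\od}(\sigma,Z)=\lim_{t\to\infty}H^{\od}(e^{itN}F))$$
exists, is independent of $N\in\sigma^{\circ}$ and $F\in Z$, and lies in $\BB_S(\sigma)$ (resp. $\overline{\BB_S(\sigma)}$).
It induces a map to the Satake compactification
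$$p^{\ev}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_S\quad(\text{resp. }p^{\od}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\bar{\scrH}_S).$$
For $D=\scrH$ we have $p^{\ev}=\zeta$.
\end{thm}

\begin{thm}\label{main2}
Under the same assumptions, sending $(\sigma,Z)$ to $(\sigma,H^{\ev}(Z))$ (resp. $(\sigma,H^{\od}(Z))$) defines a map
$$\tilde{p}^{\ev}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\scrH_{\Sigma}\quad(\text{resp. }\tilde{p}^{\od}:\Gamma\bs D_{\Sigma}\to\Gamma\bs\bar{\scrH}_{\Sigma}).$$
For $D=\scrH$ we have $\tilde{p}^{\ev}=\mathrm{id}$. In general the left (resp. right) diagram commutes:
$$
\xymatrix{
\Gamma\bs D_{\Sigma}\ar[dr]_{p^{\ev}}\ar[r]^{\tilde{p}^{\ev}} & \Gamma\bs\scrH_{\Sigma}\ar[d]^{\zeta}\\
&\Gamma\bs\scrH_S
}\qquad
\xymatrix{
\Gamma\bs D_{\Sigma}\ar[dr]_{p^{\od}}\ar[r]^{\tilde{p}^{\od}} & \Gamma\bs\bar{\scrH}_{\Sigma}\ar[d]^{\bar{\zeta}}\\
&\Gamma\bs\bar{\scrH}_S
}
$$
\end{thm}

The proof rests on one remark: a cone of even-type preserves $F^r$ for every odd $r$ (Lemma \ref{key}).
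It follows that $H^{\ev}$ commutes with $\exp(\sigma_{\CC})$ on $Z$.
So $H^{\ev}(Z)$ is a single orbit, and it enters $\scrH$ where $Z$ enters $D$.

\subsection{Earlier constructions}
In \cite{H1} the limiting mixed Hodge structure is first split over $\RR$, and an $SL(2)$-orbit is attached to it.
A norm computation, together with the description of the cycle space in \cite{FHW}, gives a point in the closure of that space.
One projection of this point is then shown to be independent of the choices, and this is $p^{\ev}$.
The lift $\tilde{p}^{\ev}$ is built separately, by assembling a new polarized mixed Hodge structure from the Deligne decomposition and passing back to a nilpotent orbit.
The sequel \cite{H2} has a shorter presentation without the $\RR$-splitting, which still depends on the Deligne decomposition and on the polarization of the limit.
Hayama and Pearlstein \cite{HP} relate the Satake boundary component of an even-type cone to the reduced limit $\lim e^{itN}F$ studied in \cite{KP}. The formula in Theorem \ref{main1} follows that point of view.

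Our proof needs no cycle space, $SL(2)$-orbit, splitting or bigrading, and no polarization on the limit.
The limiting mixed Hodge structure serves only to define the types and the target $\BB_S(\sigma)$.
The closest earlier statement is \cite[Proposition 2.10]{H1}, which gives our Proposition \ref{equiv} for $\RR$-split $F$ at the points $e^{zN}F$ of $D$.
There it is a consequence of the construction, whereas here it is proved first and replaces the construction.
In \S\ref{compare} we check that the maps are the same as Hayama's.

\subsection{Continuity}
In \cite{H1} the maps are shown to be continuous for the Hodge numbers $(1,1,1,1)$, by a calculation in coordinates.
The general case is stated as an expectation in \cite[\S 1.1]{H2}, and we know of no earlier proof.
We derive it from Lemma \ref{key} in \S\ref{cont}.

\begin{thm}\label{main3}
If $\Sigma$ is of even-type (resp. odd-type) and $\Gamma$ is strongly compatible with $\Sigma$, then $\tilde{p}^{\ev}$ (resp. $\tilde{p}^{\od}$) is continuous.
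\end{thm}

Strong compatibility is the hypothesis under which \cite{KU} defines the topology.
As in \cite{H1}, the continuity of $p^{\ev}$ and $p^{\od}$ is thereby reduced to that of the classical map $\zeta$ (see \cite{AMRT,CCK}), which we do not reprove.

\section{Degenerations of even-type and odd-type}
Let $H_{\ZZ}$ be a lattice of rank $2n$ with a non-degenerate alternating form $\langle\;,\;\rangle$.
We write $G_A=\Aut(H_A,\langle\;,\;\rangle)$, $\frakg=\mathrm{Lie}\,G_{\RR}$ and $\psi(u,v)=i\langle u,\bar{v}\rangle$.
For $F\in D$, the space $H_{\CC}$ is the direct sum of the subspaces $H^{p,-p-1}=F^p\cap\overline{F^{-p-1}}$.
The Hermitian form $(-1)^p\psi$ is positive definite on $H^{p,-p-1}$, and $\langle H^{p,-p-1},H^{r,-r-1}\rangle=0$ unless $p+r=-1$.

Let $\check{\scrH}$ be the manifold of Lagrangian subspaces of $H_{\CC}$.
Let $\scrH$ (resp. $\bar{\scrH}$) consist of those on which $\psi$ is positive (resp. negative) definite.
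By the relations above,
\begin{align}\label{interior}
H^{\ev}(D)\subset\scrH,\qquad H^{\od}(D)\subset\bar{\scrH}.
\end{align}
We identify $L\in\check{\scrH}$ with the filtration $F^1=0$, $F^0=L$, $F^{-1}=H_{\CC}$.
Then $\scrH$ is a period domain, and $\bar{\scrH}$ is the corresponding period domain for $-\langle\;,\;\rangle$.
The symbols $\bar{\scrH}_{\Sigma}$, $\bar{\scrH}_S$ and $\bar{\zeta}$ refer to this form.

We write all proofs for even-type.
For odd-type, exchange the words ``even'' and ``odd'' and replace $\psi$ by $-\psi$ and $\scrH$ by $\bar{\scrH}$.

\subsection{Nilpotent orbits}
A nilpotent cone is a cone $\sigma=\sum_j\RR_{\geq0}N_j$ containing no line, generated by finitely many commuting rational nilpotents $N_j\in\frakg$.
A pair $(\sigma,Z)$ with $Z=\exp(\sigma_{\CC})F\subset\check{D}$ is a nilpotent orbit if
\begin{itemize}
\item[(a)] $NF^p\subset F^{p-1}$ for all $N\in\sigma$ and all $p$;
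\item[(b)] $\exp(\sum_j it_jN_j)F\in D$ when all $t_j$ are large.
\end{itemize}
These conditions then hold for every $F\in Z$.
A group $\Gamma\subset G_{\ZZ}$ is compatible with a fan $\Sigma$ if $\Ad(\Gamma)$ preserves $\Sigma$.
It then acts on $D_{\Sigma}$ by $\gamma(\sigma,Z)=(\Ad(\gamma)\sigma,\gamma Z)$.

For a nilpotent orbit, all $N\in\sigma^{\circ}$ have the same monodromy weight filtration $W$ by \cite{CK}.
We center it at $-1$ and regard it as a filtration of $H_{\CC}$ defined over $\QQ$.
By \cite{S}, $(W,F)$ is a mixed Hodge structure.
If $N^2=0$, then
$$W_{-2}=\Im N,\qquad W_{-1}=\Ker N=W_{-2}^{\perp},\qquad\Gr^W_0=H_{\CC}/\Ker N.$$

\begin{dfn}[{\cite[Definition 2.6]{H1}}]\label{ev-od}
Suppose that $N^2=0$ for $N\in\sigma^{\circ}$.
We say that $(\sigma,Z)$ is of even-type (resp. odd-type) if the Hodge structure $\Gr^W_0$ has no $(r,-r)$-component with $r$ odd (resp. even).
A fan $\Sigma$ is of that type if all elements of $D_{\Sigma}$ are.
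\end{dfn}

Every nilpotent orbit for $\scrH$ is of even-type, since only the Hodge types $(p,q)$ with $p,q\in\{0,-1\}$ can occur in $(W,F)$.

\subsection{The toroidal boundary}
In this subsection $(\sigma,Z)$ is of even-type (resp. odd-type) and $F\in Z$.

\begin{lem}\label{key}
$\sigma_{\CC}$ preserves $F^r$ for every odd (resp. even) $r$.
\end{lem}
\begin{proof}
Let $N\in\sigma^{\circ}$.
By Definition \ref{ev-od}, $F^r$ and $F^{r+1}$ have the same image in $H_{\CC}/\Ker N$.
Hence $NF^r=NF^{r+1}\subset F^r$ by (a).
Since $\sigma^{\circ}$ spans $\sigma_{\CC}$, the lemma follows.
\end{proof}

\begin{prop}\label{equiv}
$H^{\ev}(gF)=gH^{\ev}(F)$ (resp. $H^{\od}(gF)=gH^{\od}(F)$) for all $g\in\exp(\sigma_{\CC})$.
\end{prop}
\begin{proof}
Let $p$ be even.
By Lemma \ref{key} both $g$ and $\bar{g}$ fix $F^{-p-1}$, so that $\overline{gF^{-p-1}}=\overline{\bar{g}F^{-p-1}}=g\overline{F^{-p-1}}$.
Therefore
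$$gF^p\cap\overline{gF^{-p-1}}=g\bigl(F^p\cap\overline{F^{-p-1}}\bigr),$$
and we sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, except for the diagram]
Put $L=H^{\ev}(F)$.
By Proposition \ref{equiv}, $H^{\ev}(Z)=\exp(\sigma_{\CC})L$.
Let $g=\exp(\sum_jit_jN_j)$ with all $t_j$ large.
Then $gF\in D$, so $gL=H^{\ev}(gF)\in\scrH$ by (\ref{interior}).
As $g\in G_{\CC}$, this shows both that $L$ is Lagrangian and that it satisfies (b).
Condition (a) is automatic on $\check{\scrH}$.
Hence $\tilde{p}^{\ev}(\sigma,Z)=(\sigma,H^{\ev}(Z))$ belongs to $\scrH_{\Sigma}$.

Formula (\ref{Hev}) commutes with real transformations, so $\tilde{p}^{\ev}$ passes to the quotients by $\Gamma$.
If $D=\scrH$, the only non-zero term of $H^{\ev}(F)$ is $F^0\cap\overline{F^{-1}}=F^0$, so $\tilde{p}^{\ev}$ is the identity.
\end{proof}

\subsection{The Satake boundary}
What remains concerns only the Siegel space, and it is classical (\cite[\S 4]{CCK}, \cite[\S 4]{N}).
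We include the argument for completeness.

The Satake boundary component of a rational isotropic subspace $U\subset H_{\CC}$ is the set of $V\in\check{\scrH}$ on which $\psi$ is positive semi-definite with null space $U$.
Through $V\mapsto V/U$ it is the Siegel space of $U^{\perp}/U$.
The union of all these components is $\scrH_S$, and $\BB_S(\sigma)$ is the one for $U=W_{-2}$.
The map $\zeta:\scrH_{\Sigma}\to\scrH_S$ sends a nilpotent orbit to its Hodge structure on $\Gr^W_{-1}$, that is,
\begin{align}\label{zeta}
\zeta(\sigma,\exp(\sigma_{\CC})L)=W_{-2}+(L\cap W_{-1}).
\end{align}
The right side depends only on the orbit, because $\sigma_{\CC}$ kills $W_{-1}$, and it is $\Gamma$-equivariant.

\begin{lem}\label{limit}
The subspace (\ref{zeta}) lies in $\BB_S(\sigma)$ and equals $\lim_{t\to\infty}e^{itN}L$ for every $N\in\sigma^{\circ}$.
\end{lem}
\begin{proof}
Put $L'=L\cap\Ker N$ and $V=W_{-2}+L'$.
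For large $t$ we have $L'\subset e^{itN}L\in\scrH$, so $\psi$ is positive definite on $L'$.
The subspace $W_{-2}$ is real and orthogonal to $W_{-1}$.
Hence $V=W_{-2}\oplus L'$ is isotropic, and $\psi|_V\geq0$ has null space $W_{-2}$.
Now $V$ contains $NL\oplus L'$, which has dimension $n$.
So $V=NL\oplus L'$ is Lagrangian, and $V\in\BB_S(\sigma)$.
Finally $e^{itN}$ fixes $L'$, and $(it)^{-1}e^{itN}v\to Nv$ for $v\in L$.
Therefore $e^{itN}L\to V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and of the commutativity of the diagram]
By Proposition \ref{equiv} and Lemma \ref{limit},
$$H^{\ev}(e^{itN}F)=e^{itN}H^{\ev}(F)\longrightarrow\zeta(\tilde{p}^{\ev}(\sigma,Z))\in\BB_S(\sigma).$$
Thus $p^{\ev}=\zeta\circ\tilde{p}^{\ev}$.
This is independent of $N$ and $F$, is $\Gamma$-equivariant, and equals $\zeta$ if $D=\scrH$.
\end{proof}

\subsection{Comparison with cycle spaces}\label{compare}
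We now identify our maps with those of \cite{H1,H2}.
Nothing else in the paper depends on this subsection.

Let $(\sigma,\exp(\sigma_{\CC})F)$ be of even-type.
We recall some facts from \cite[\S\S 2--4]{CKS}.
The Deligne decomposition $H_{\CC}=\bigoplus I^{p,q}$ splits $F$ and $W$, and
$$\overline{I^{p,q}}\subset I^{q,p}\oplus\bigoplus_{r<q,\ s<p}I^{r,s}.$$
The associated $\RR$-split filtration is $\hat{F}=e^{-i\delta}F$, where $\delta W_k\subset W_{k-2}$.
It generates a $\sigma$-nilpotent orbit with the same graded quotients, and its Deligne decomposition is $\hat{I}^{p,q}=e^{-i\delta}I^{p,q}$.

In \cite{H2} the toroidal boundary point is generated by
$$\tilde{L}=\Bigl(\bigoplus_{p:\text{ even}}I^{p,-p-1}\Bigr)\oplus\Bigl(\bigoplus_pI^{p,-p}\Bigr).$$
In \cite{H1} this sum is formed for $\hat{F}$ and then moved by $e^{i\delta}$, which again gives $\tilde{L}$.
For the Satake boundary point, take $N\in\sigma^{\circ}$ and the $sl_2$-triple $(N,Y,N^+)$ with $Y=p+q+1$ on $\hat{I}^{p,q}$, and put $X=\frac12(iN-Y+iN^+)$.
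The point of \cite{H1} is the even projection of the $e^X$-translate of the base cycle at $e^{iN}\hat{F}$, namely $e^XH^{\ev}(e^{iN}\hat{F})$.

\begin{prop}
$\tilde{L}=H^{\ev}(F)$ and $e^XH^{\ev}(e^{iN}\hat{F})=p^{\ev}(\sigma,\exp(\sigma_{\CC})F)$.
The same holds for odd-type.
\end{prop}
\begin{proof}
Since $W_{-3}=0$, the conjugates of $I^{p,-p-1}$ and $I^{p,-p}$ lie in $F^{-p-1}$.
As $I^{p,-p}=0$ for odd $p$, we get $\tilde{L}\subset H^{\ev}(F)$.
Equality holds because $\dim\tilde{L}=\frac12\dim\Gr^W_{-1}+\dim\Gr^W_0=n$.

Apply this and Proposition \ref{equiv} to $\hat{F}$.
Then $H^{\ev}(e^{iN}\hat{F})$ is spanned by the spaces $\hat{I}^{p,-p-1}=I^{p,-p-1}$ with $p$ even, which $X$ kills, and by the vectors $v+iNv$ with $v\in\bigoplus_p\hat{I}^{p,-p}$.
For such $v$ we compute as in \cite[Lemma 2.3]{H1}.
The relations $Yv=v$, $YNv=-Nv$, $N^+v=0$ and $N^+Nv=v$ give
$$X(v+iNv)=-(v-iNv),\qquad X(v-iNv)=0.$$
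So $e^X(v+iNv)=2iNv$, and $e^XH^{\ev}(e^{iN}\hat{F})=W_{-2}+(\tilde{L}\cap W_{-1})$.
We conclude by (\ref{zeta}).
\end{proof}

\section{Continuity}\label{cont}
\subsection{The strong topology}
We recall the definitions of \cite[\S\S 3.1, 3.3, 3.4]{KU}.
Assume that $\Gamma$ is strongly compatible with $\Sigma$: it is compatible, and each $\sigma\in\Sigma$ is generated by logarithms of elements of $\Gamma$.
Then $\Lambda=\log(\Gamma\cap\exp(\sigma_{\RR}))$ is a lattice in $\sigma_{\RR}$.
Let $P$ be the monoid of linear forms on $\sigma_{\RR}$ which are integral on $\Lambda$ and non-negative on $\sigma$.
We fix a finite set $A$ of generators of $P$, and put $\toric_{\sigma}=\Hom(P,\CC)$, with $\CC$ taken multiplicatively.

A point $q\in\toric_{\sigma}$ determines the face
\begin{align}\label{face}
\sigma(q)=\{N\in\sigma\;|\;\chi(N)=0\text{ for all }\chi\in A\text{ with }q(\chi)\neq0\},
\end{align}
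and $q(\chi)\neq0$ exactly when $\chi$ vanishes on $\sigma(q)$.
A {\it logarithm} of $q$ is an element $z=x+iy\in\sigma_{\CC}$ with $q(\chi)=e^{2\pi i\chi(z)}$ for all such $\chi$.
The logarithms form a coset of $\sigma(q)_{\CC}+\Lambda$, so $y$ is determined modulo $\sigma(q)_{\RR}$.

Let $E_{\sigma}(D)$ be the set of $(q,F)\in\toric_{\sigma}\times\check{D}$ for which
$$(\sigma(q),\exp(\sigma(q)_{\CC})e^zF)$$
is a nilpotent orbit, and let $\phi:E_{\sigma}(D)\to\Gamma\bs D_{\Sigma}$ take $(q,F)$ to the class of this orbit.
The set $E_{\sigma}(D)$ carries the strong topology.
This means that a map out of it is continuous if and only if its composite with every analytic map $S\to\toric_{\sigma}\times\check{D}$ with image in $E_{\sigma}(D)$ is continuous, where $S$ is any analytic space.
The space $\Gamma\bs D_{\Sigma}$ has the finest topology making all the maps $\phi$ continuous.

By \cite[Theorem A(i)]{KU}, $E_{\sigma}(D)$ is open, for the strong topology, in the set of $(q,F)$ such that $\sigma(q)$ and $F$ satisfy (a).
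We need this only for $\scrH$, where (a) is automatic.
Thus $E_{\sigma}(\scrH)$ is open in $\toric_{\sigma}\times\check{\scrH}$, and its strong topology is the ordinary one.

\subsection{A convergence lemma}
The next lemma sets exponential decay against polynomial growth.
This is a familiar device, used in the distance estimates of \cite{S} and \cite[\S 1]{CKS}, in \cite[\S 3.1]{KU}, and in the rank one calculation of \cite[\S 3]{H1}.

\begin{lem}\label{conv}
Let $q:S\to\toric_{\sigma}$ be an analytic map, and let $V$ be an analytic map from $S$ to the Grassmannian of $d$-planes in $H_{\CC}$.
Assume that $\sigma(q(s))$ preserves $V(s)$ for every $s$.
Let $y(s)$ be the imaginary part of a logarithm of $q(s)$.
Then $e^{2iy(s)}V(s)$ is independent of the logarithm and continuous in $s$.
\end{lem}
\begin{proof}
The independence is immediate from the assumption.
Let $s_k\to s_0$, and write $q_k=q(s_k)$, $y_k=y(s_k)$ and $\tau=\sigma(q_0)$.
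Throughout, $k$ is large and $C$ denotes constants independent of $k$.

We first choose the $y_k$ so that
\begin{align}\label{yk}
y_k=b_k+u_k,\qquad b_k\to y_0,\qquad u_k\in\tau.
\end{align}
Let $A_0$ be the set of $\chi\in A$ vanishing on $\tau$. Their common kernel is $\tau_{\RR}$.
For $\chi\in A_0$ we have $q_k(\chi)\to q_0(\chi)\neq0$, so $\sigma(q_k)\subset\tau$ and $\chi(y_k)\to\chi(y_0)$.
Hence $y_k=b_k+u_k$ with $b_k\to y_0$ and $u_k\in\tau_{\RR}$.
Now let $\chi\in A\setminus A_0$, so that $q_k(\chi)\to0$.
If $q_k(\chi)\neq0$, then $\chi(y_k)=-\frac{1}{2\pi}\log|q_k(\chi)|$ is large, and so $\chi(u_k)\geq0$.
If $q_k(\chi)=0$, then $\chi>0$ on $\sigma(q_k)^{\circ}$, and we obtain $\chi(u_k)\geq0$ by adding a large element of $\sigma(q_k)^{\circ}$ to both $y_k$ and $u_k$.
This addition decreases the value of no element of $A$.
Thus $u_k\in\sigma\cap\tau_{\RR}=\tau$, which proves (\ref{yk}).

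Let $N_1,\ldots,N_l$ be non-zero generators of $\tau$, and write $u_k=\sum_jt_{jk}N_j$ with $t_{jk}\geq0$.
Near $s_0$ choose a holomorphic generator $\omega(s)$ of the line $\bigwedge^dV(s)$, and put $\omega_k=\omega(s_k)$.
The Lie algebra $\frakg$ acts on $\bigwedge^dH_{\CC}$ by derivations, and a nilpotent element preserving $V(s)$ kills $\omega(s)$.
Put $A_j=\{\chi\in A\;|\;\chi(N_j)>0\}$ for $1\leq j\leq l$.
If $q(s)(\chi)=0$ for all $\chi\in A_j$, then $N_j\in\sigma(q(s))$ by (\ref{face}), and hence $N_j\omega(s)=0$.
By the analytic Nullstellensatz, a power of each coordinate of $N_j\omega$ lies in the ideal generated at $s_0$ by these functions $q(s)(\chi)$.
So for some $m\geq1$
$$\|N_j\omega_k\|^m\leq C\max_{\chi\in A_j}|q_k(\chi)|.$$
By (\ref{yk}) we have $|q_k(\chi)|\leq e^{-2\pi\chi(y_k)}\leq Ce^{-2\pi t_{jk}\chi(N_j)}$.
Hence $\|N_j\omega_k\|\leq Ce^{-ct_{jk}}$ for some $c>0$.
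Also $N_j\omega_k\to N_j\omega_0=0$.
Therefore, for each fixed $a\geq1$,
\begin{align}\label{decay}
t_{jk}^a\|N_j\omega_k\|\leq C\|N_j\omega_k\|^{1/2}\to0.
\end{align}

The $N_j$ are commuting nilpotents.
So $e^{2iu_k}\omega_k-\omega_k$ is a linear combination, with constant coefficients, of finitely many vectors $\prod_j(t_{jk}N_j)^{a_j}\omega_k$ with $a=\sum_ja_j\geq1$.
In such a vector choose $j$ with $t_{jk}$ largest among the indices with $a_j>0$, and let $N_j$ act first.
The norm is then at most $Ct_{jk}^a\|N_j\omega_k\|$, which tends to $0$ by (\ref{decay}).
It follows that
$$e^{2iy_k}\omega_k=e^{2ib_k}e^{2iu_k}\omega_k\to e^{2iy_0}\omega_0\neq0.$$
This is the required convergence in Pl\"ucker coordinates.
\end{proof}

\subsection{Continuity of the lifts}
\begin{proof}[Proof of Theorem \ref{main3}]
Let $\sigma\in\Sigma$ and $(q,F)\in E_{\sigma}(D)$, and let $z=x+iy$ be a logarithm of $q$.
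The face $\sigma(q)$ belongs to $\Sigma$.
By Lemma \ref{key} it preserves $e^zF^r$ for odd $r$, and hence also $F^r$, since it commutes with $z$.
Therefore, for even $p$, the subspace
$$L_p(q,F)=e^{-z}\bigl(e^zF^p\cap\overline{e^zF^{-p-1}}\bigr)=F^p\cap\overline{e^{2iy}F^{-p-1}}$$
does not depend on $z$.
By (b) we may choose $z$ with $e^zF\in D$.
This shows that $\dim L_p(q,F)$ is the Hodge number $h^{p,-p-1}$, and that
$$L(q,F)=\sum_{p:\text{ even}}L_p(q,F)=e^{-z}H^{\ev}(e^zF)$$
is Lagrangian.
By Proposition \ref{equiv} and Theorem \ref{main2}, $\Phi(q,F)=(q,L(q,F))$ lies in $E_{\sigma}(\scrH)$ and the following diagram commutes:
$$\xymatrix{
E_{\sigma}(D)\ar[r]^{\Phi}\ar[d]_{\phi}&E_{\sigma}(\scrH)\ar[d]^{\phi}\\
\Gamma\bs D_{\Sigma}\ar[r]^{\tilde{p}^{\ev}}&\Gamma\bs\scrH_{\Sigma}.
}$$
It suffices to show that $\Phi$ is continuous.
Let $s\mapsto(q(s),F(s))$ be an analytic map with image in $E_{\sigma}(D)$.
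By Lemma \ref{conv}, $e^{2iy(s)}F^{-p-1}(s)$ is continuous in $s$ for even $p$.
Intersections and sums of continuous families of subspaces are continuous when their dimensions are constant.
Hence $L(q(s),F(s))$ is continuous in $s$.
Since $E_{\sigma}(\scrH)$ has the ordinary topology, $\Phi$ is continuous.
\end{proof}

\begin{exm}[The $(1,1,1,1)$-case]
Let $h^{p,-p-1}=1$ for $-2\leq p\leq1$, with all other Hodge numbers zero. Then
$$H^{\ev}(F)=(F^0\cap\overline{F^{-1}})+\overline{F^1},\qquad H^{\od}(F)=F^1+(F^{-1}\cap\overline{F^0}).$$
A nilpotent orbit with $N^2=0$ is of even-type if $N$ has rank $1$, and of odd-type if $N$ has rank $2$ (see \cite[\S 12.3]{KU} and \cite[\S 3]{H1}).
In the first case $N$ preserves $F^1$ and $F^{-1}$, and in the second it preserves $F^0$.
For the two corresponding fans, Theorem \ref{main3} gives the continuity of $\tilde{p}^{\ev}$ and $\tilde{p}^{\od}$ stated in \cite[Proposition 1.3]{H1}.
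\end{exm}

\end{document}
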